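\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\title[Elastic collisions in a prescribed order]{A lower bound for the number of elastic collisions in a prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $n$ balls in $\R^d$, $d\geq 2$, can have exponentially many elastic collisions, whatever their masses and radii, and that the order of collisions can be prescribed. Every list of $N$ collisions within a subfamily of the balls occurs for some initial conditions, provided that at least $144\log_2N+900$ balls lie outside the subfamily. The logarithmic order is optimal.
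\end{abstract}

\maketitle

\section{Introduction}

Let $K(n,d)$ denote the largest number of elastic collisions that $n$ identical balls moving in $\R^d$ can undergo. Burdzy and Duarte \cite{BD19} proved that $K(n,d)>n^3/27$ for $n\geq3$ and $d\geq2$. This bound was raised to $2^{\lfloor n/2\rfloor}$ by Burago and Ivanov \cite{BI} for $d\geq3$, and by Qiu \cite{Qiu} for $d=2$. Each of these results comes from one special pattern of collisions of identical balls. We will prove an exponential lower bound in which the masses, the radii and the pattern are all arbitrary.

Consider $m+h$ balls, of which $m$ are called \emph{marked} and $h$ are called \emph{auxiliary}. A \emph{list} of length $N$ is a sequence $\pi_1,\dots,\pi_N$ of unordered pairs of distinct marked balls. Repetitions, including immediate ones, are allowed. An evolution \emph{realizes} the list if, on the time interval $(-\infty,\infty)$, there are exactly $N$ collisions between two marked balls, they occur at distinct times, and the $i$-th of them is a collision of the pair $\pi_i$. Our main theorem says that a small number of auxiliary balls removes all restrictions on the list.

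\begin{theorem}\label{main}
Let $d,m,N\geq2$ and
\begin{align}\label{hbound}
h\geq144\log_2N+900.
\end{align}
For any $m$ marked and $h$ auxiliary balls in $\R^d$, with arbitrary positive masses and radii, every list of length $N$ is realized for a non-empty open set of initial conditions.
\end{theorem}

Taking $m=2$, $m=\lfloor n/2\rfloor$ and $m=3$, respectively, we obtain the three parts of the next corollary.

\begin{corollary}\label{cor}
There is an absolute constant $n_0$ such that the following hold for every $d\geq2$ and every family of $n\geq n_0$ balls in $\R^d$, with arbitrary masses and radii.
\begin{enumerate}[(i)]
\item Any given two balls can collide $\lfloor2^{(n-902)/144}\rfloor$ times.
\item For any given $\lfloor n/2\rfloor$ balls, there is an evolution in which every two of them collide more than $2^{n/300}$ times.
\item The number of different sequences of collisions of the family exceeds $2^{2^{n/145}}$.
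\end{enumerate}
\end{corollary}

The logarithm in \eqref{hbound} cannot be replaced by a function of smaller order, even for identical balls.

\begin{theorem}\label{upper}
For every $d\geq2$ there is $C=C(d)$ with the following property. Suppose that all balls are identical and $m\geq d+2$. If a list of length $N$ which runs periodically through all $\binom m2$ pairs is realized with $h$ auxiliary balls, then
\begin{align*}
N\leq m^7C^{h+1}.
\end{align*}
\end{theorem}

For identical balls, let $H(m,N,d)$ be the least number of auxiliary balls with which all lists of length $N$ can be realized. The two theorems determine its order of magnitude.

\begin{corollary}\label{sharp}
For every $d\geq2$ there is $c=c(d)>0$ such that, for $m\geq d+2$ and $N\geq m^8$,
\begin{align*}
c\log N-1\leq H(m,N,d)\leq144\log_2N+901.
\end{align*}
\end{corollary}

We point out what is not proved here. If the balls are identical and only the number of collisions matters, the base in Corollary \ref{cor} (i) is smaller than the one in \cite{BI,Qiu}. We have not tried to optimize it. Also, we do not decide whether the logarithm is optimal for $m=2$. That question is equivalent to asking whether $K(n,d)$ grows at most exponentially in $n$.

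\medskip

Finiteness of the number of collisions was proved by Vaserstein \cite{Vas}. Burago, Ferleger and Kononenko \cite{BFK} found upper bounds independent of the initial conditions, and Burdzy \cite{Bur} showed that $\log K(n,d)\leq C(d)\,n\log n$. The problem of which sequences of collisions can occur is discussed by Murphy and Cohen \cite{MC}. It is posed for point particles by F\'ejoz, Knauf and Montgomery \cite[Question 2]{FKM}.

Several ideas below come from these papers. Balls with widely separated speeds appear in \cite{BD19}. Passing to a limit in which faster motions drive slower ones, without being affected by them, is the method of \cite{BI}. There it is applied to nearly touching balls, whereas our balls will be far apart most of the time. The implicit function theorem is used to perturb point trajectories with a fixed sequence of collisions in \cite{FKM}. The proof of Theorem \ref{upper} builds on the arguments of \cite{Vas,Ill,BD20}, which split the family into non-interacting parts.

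\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $t^+=\max(t,0)$, and $Dx$ for the right derivative of $x$. The mass, radius and center of a ball $a$ are denoted $M_a$, $r_a$ and $z_a(t)$.

\subsection{Elastic collisions of balls}
We consider only evolutions in which no ball touches two others at the time of its collision, and bounded time intervals contain finitely many collisions. Let $z=z_a-z_b$. In an elastic collision of $a$ and $b$ at time $t$, the momentum of $a$ changes by a vector $I\neq0$ and the momentum of $b$ changes by $-I$, where
\begin{align}\label{law}
z(t)=(r_a+r_b)\frac I{|I|},\qquad I\cdot\big(Dz(t-)+Dz(t)\big)=0.
\end{align}
The second equation is conservation of energy. Since $Dz(t)-Dz(t-)=(M_a^{-1}+M_b^{-1})I$, equations \eqref{law} imply that
\begin{align}\label{approach}
z(t)\cdot Dz(t-)<0<z(t)\cdot Dz(t).
\end{align}
So the balls approach each other before time $t$ and separate afterwards.

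\begin{remark}\label{open}
Suppose that an evolution has finitely many contacts and all of them are collisions as above. Suppose also that the velocities of the balls are pairwise distinct before the first collision and after the last one. Then for large $T$ every pair is strictly approaching at time $-T$ and strictly separating at time $T$. The collisions in $[-T,T]$ depend continuously on the initial conditions, by \eqref{approach}. Hence, if the evolution realizes a list, so do all evolutions with nearby initial conditions. This applies in particular when the centers move in a plane in $\R^d$, so it will be enough to construct examples with discs in $\R^2$.
\end{remark}

\section{The main example}\label{example}

\subsection{Qualitative description of the evolution}
This subsection is informal and is not used in the proofs.

Suppose that a very fast disc, moving vertically, grazes a slow one. The exchanged momentum is almost horizontal. It can have either sign and practically any size, depending on tiny changes of the impact parameter. Thus each passage of a fast disc lets us steer the slow discs that lie in its way.

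We divide the discs into families $P_1,\dots,P_J$, each much faster than the previous one. They move alternately in the vertical and horizontal directions. The marked discs belong to $P_1$. Discs of $P_{j+1}$ knock the discs of $P_j$ back and forth through the region occupied by the slower families.

The number of such passages grows as $j$ decreases, for the following reason. Label $144$ discs of $P_j$ by the cells of a $12\times12$ array. Twelve faster discs launch them from the left, one row each, and twelve others stop them on the right, one column each. So $24$ passages of fast discs produce $144$ passages of slower ones. Some of these will be wasted, but each family will at least double the count. The passages of $P_2$ are then used to steer the marked discs.

\subsection{Points on a line}\label{line}
In the limit of infinite ratios of speeds, the motion at each scale is described by the following linear model.

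A \emph{line system} consists of a finite set of points with masses $M_p>0$ and a finite set of \emph{meetings} $c=(t_c,p_c,q_c)$, where $t_c$ is a time and $p_c\neq q_c$ are points. Let $\sigma_{pc}$ be $1$ if $p=p_c$, $-1$ if $p=q_c$, and $0$ otherwise. Given affine functions $\ell_p$ and real numbers $\lambda_c$, called \emph{impulses}, let
\begin{align}\label{paths}
x_p(t)=\ell_p(t)+\frac1{M_p}\sum_c\sigma_{pc}\lambda_c(t-t_c)^+.
\end{align}
The \emph{defect} of a meeting $c$ is $x_{p_c}(t_c)-x_{q_c}(t_c)$. The \emph{defect map}, which takes $(\ell,\lambda)$ to the vector of all defects, is linear. Elements of its kernel are called \emph{motions}. The points may pass through one another, and their energy need not be conserved. Two points are \emph{together} at time $t$ if they are connected by a chain of meetings taking place at time $t$.

\begin{definition}\label{relay}
Suppose that the meetings are divided into non-empty \emph{stages} $S_1,\dots,S_\nu$, $\nu\geq2$, so that all meetings of $S_i$ are strictly earlier than all meetings of $S_{i+1}$. For $1\leq i<\nu$, let $R_i$ be the set of points which take part in both $S_i$ and $S_{i+1}$. We call them \emph{runners}. The line system is a \emph{relay} if the following conditions hold.
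\begin{enumerate}
\item[(R1)] All meetings of a given point in a given stage take place at the same time.
\item[(R2)] For $1\leq i<\nu$, every meeting in $S_i\cup S_{i+1}$ involves exactly one point of $R_i$. Every point of $R_i$ has exactly one meeting in $S_i$ and exactly one in $S_{i+1}$. Its partners in these meetings are called its \emph{source} and its \emph{target}.
\item[(R3)] No two points of $R_i$ have both the same source and the same target.
\end{enumerate}
\end{definition}

For a relay, we set $S_0=S_{\nu+1}=\emptyset$. For $0\leq i\leq\nu$, the flight of $p$ between stages $S_i$ and $S_{i+1}$ is given by the affine function
\begin{align}\label{flights}
y^i_p(t)=\ell_p(t)+\frac1{M_p}\sum_{c\in S_1\cup\dots\cup S_i}\sigma_{pc}\lambda_c(t-t_c).
\end{align}
The next two lemmas are proved in the Appendix. The first one says that each runner can be aimed at its target.

\begin{lemma}\label{aim}
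Every relay has the following properties.
\begin{enumerate}[(i)]
\item Let $1\leq i\leq\nu$, and fix all $\ell_p$ and the impulses of $S_1,\dots,S_{i-1}$. These determine the defects in $S_1,\dots,S_i$. The other impulses can be chosen so that all other defects take any prescribed values.
\item The defect map is onto.
\item Let $0\leq i\leq\nu$. If affine functions $y_p$ satisfy $y_{p_c}(t_c)=y_{q_c}(t_c)$ for all $c\in S_i\cup S_{i+1}$, then there is a motion with $y^i_p=y_p$ for all $p$.
\end{enumerate}
\end{lemma}

When $1\leq i<\nu$, the functions $y_p$ in (iii) can be chosen freely for $p\notin R_i$. Those of the runners are then determined by interpolation.

\begin{lemma}\label{generic}
Let $\calT$ be a finite set of times. All motions of a relay, outside a finite union of proper linear subspaces, satisfy the following conditions.
\begin{enumerate}
\item[(G1)] All impulses are non-zero.
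\item[(G2)] Each of the functions $x_p$ and $x_p-x_q$, $p\neq q$, has finitely many zeros and has non-zero slopes near $-\infty$ and $+\infty$.
\item[(G3)] For $t\in\calT$, we have $x_p(t)\neq0$ for all $p$, and $x_p(t)\neq x_q(t)$ for all $p\neq q$ which are not together at time $t$.
\end{enumerate}
\end{lemma}

Such motions will be called $\calT$-\emph{generic}.

\section{Proof of the main theorem}\label{proof}

We first construct the limiting evolution, which is a sequence of line systems. Then we show that it can be perturbed to an evolution of discs.

\subsection{The limiting evolution}
Suppose that the discs are divided into families $P_1,\dots,P_J$, and let $P_0=P_{J+1}=\emptyset$. For $0\leq j\leq J$, let $\Sigma_j$ be a line system whose points are the discs of $P_j\cup P_{j+1}$, with their true masses, and let $x^j$ be a motion of $\Sigma_j$. A disc $a\in P_j$ thus has a fast coordinate $x^j_a$ and a slow coordinate $x^{j-1}_a$. We set $x^j_a\equiv0$ for $a\notin P_j\cup P_{j+1}$, and
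\[
\Delta^j_{ab}=x^j_a-x^j_b.
\]
A pair of discs has \emph{level} $j$ if one of them is in $P_{j+1}$ and the other is in $P_1\cup\dots\cup P_{j+1}$.

\begin{definition}\label{skeleton}
The above data form a \emph{skeleton} if the following conditions hold.
\begin{enumerate}
\item[(S1)] All defect maps are onto and all impulses are non-zero. If $j\geq1$, every meeting $c$ of $\Sigma_j$ has $p_c\in P_j$ and $q_c\in P_{j+1}$.
\item[(S2)] If two different meetings $c,c'$ have the same time and a common disc, then they belong to the same $\Sigma_j$, with $j\geq1$, and $q_c=q_{c'}$, $p_c\neq p_{c'}$.
\item[(S3)] For every pair $\{a,b\}$ of level $j$, the common zeros of $\Delta^{j+1}_{ab}$ and $\Delta^j_{ab}$ are exactly the times of the meetings of $a$ with $b$. The slope of $\Delta^{j+1}_{ab}$ is non-zero at these times and near $\pm\infty$.
\end{enumerate}
\end{definition}

A pair that meets in $\Sigma_j$ has level $j$. By (S2), the function $\Delta^{j+1}_{ab}$ is affine near the time of such a meeting.

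A \emph{sweep} of a set of $144$ discs of $P_j$ is a compact interval together with $144$ distinct times $\tau_b$ in it, one for each disc $b$ of the set, such that
\[
x^j_b(\tau_b)=0,\qquad Dx^j_b(\tau_b)\neq0,
\]
and $b$ has no meeting in $\Sigma_j$ at time $\tau_b$. We call $\tau_b$ a \emph{passage} of $b$. We say that $P_j$ \emph{has $k$ sweeps} if some set of $144$ of its discs has $k$ sweeps with disjoint intervals. Sweeps are numbered chronologically.

Given sweeps of $P_{j+1}$, we call a relay on $P_j\cup P_{j+1}$ \emph{driven} if, for each of its meetings, $p_c\in P_j$, $q_c\in P_{j+1}$, and $t_c$ is a passage of $q_c$. Since all passages are distinct, simultaneous meetings of a driven relay have the same disc $q_c$.

\begin{lemma}\label{double}
Suppose that $P_{j+1}$ has $k\geq1$ sweeps, $P_j$ consists of $144$ discs, and $\calT$ is finite. Then there are a driven relay $\Sigma_j$ and a $\calT$-generic motion $x^j$ in which $P_j$ has $2k$ sweeps.
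\end{lemma}

\begin{proof}
\emph{Step 1.} We choose the meetings. Declare each of the $144$ sweeping discs of $P_{j+1}$ to be \emph{left} or \emph{right}, by independent tosses of a fair coin. Go through the passages of one sweep in chronological order, greedily selecting twelve left ones, then twelve right ones, then twelve left ones, and so on. Each disc appears once in the sweep, so each passage is selected with probability $1/2$. Hence the number $Z$ of selected passages has mean $72$.

The number of complete groups of twelve left and twelve right passages is $\lfloor Z/24\rfloor>Z/24-1$, so its mean exceeds $2$. Summing over the sweeps, we see that some outcome of the tosses gives at least $2k$ complete groups. We fix this outcome and $2k$ of the groups.

Label the discs of $P_j$ by $(u,w)\in\{1,\dots,12\}^2$. In stage $S_{2i-1}$, the disc $(u,w)$ meets the $u$-th left disc of the $i$-th group, at the selected passage of that disc. In stage $S_{2i}$, it meets the $w$-th right disc of the $i$-th group. This defines a driven relay with $4k$ stages, in which all sets of runners are equal to $P_j$.

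\step{2} We find a motion in which all meetings of odd stages take place at negative positions and all meetings of even stages at positive positions. By Lemma \ref{aim} (iii), there is a motion with $y^1_b\equiv-1$ for left discs and $y^1_b\equiv1$ for right discs. The signs are correct in $S_1$ and $S_2$.

Assume that they are correct in $S_1,\dots,S_{i+1}$, where $i\geq1$. In each even stage among $S_2,\dots,S_i$, the slope of every runner changes from positive to negative, and in each odd one the opposite happens. So in these stages the slopes of right discs only increase and the slopes of left discs only decrease. A disc of $P_{j+1}$ which takes part in $S_{i+2}$ does not take part in $S_{i+1}$. Its position in $S_{i+2}$ is therefore at least $1$ if it is right, and at most $-1$ if it is left. This completes the induction.

\step{3} The sign conditions define a non-empty open set of motions. Let $(\tau_u,-\alpha_u)$ and $(\tau'_w,\beta_w)$ be the times and positions of the meetings of $(u,w)$ in $S_{2i-1}$ and $S_{2i}$. Strictly between these meetings, the path of $(u,w)$ crosses zero with positive slope, at time
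\[
\frac{\tau_u\beta_w+\tau'_w\alpha_u}{\alpha_u+\beta_w}.
\]
This time is strictly monotone in each of $\alpha_u$ and $\beta_w$. By Lemma \ref{aim} (iii), the linear map taking a motion to $(\alpha,\beta)\in\R^{24}$ is onto. So the motions for which two of these $144$ times coincide form a nowhere dense set.

Choose a $\calT$-generic motion which has the correct signs and avoids these sets for all $i$. The interval from the first meeting of $S_{2i-1}$ to the last meeting of $S_{2i}$ is then a sweep of $P_j$, for $i=1,\dots,2k$.
\end{proof}

\begin{lemma}\label{cross}
Let $Q_1,\dots,Q_L$ be pairs of discs of $P_1$ with $Q_k\cap Q_{k+1}=\emptyset$ for all $k<L$. Suppose that $P_2$ has $3L$ sweeps and $\calT$ is finite. Then there are a driven relay $\Sigma_1$, a $\calT$-generic motion $x^1$, and times $\theta_1<\dots<\theta_L$ with the following property. If $Q_k=\{a,a'\}$, then neither $a$ nor $a'$ has a meeting in $\Sigma_1$ at time $\theta_k$, and
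\[
\Delta^1_{aa'}(\theta_k)=0,\qquad D\Delta^1_{aa'}(\theta_k)\neq0.
\]
\end{lemma}

\begin{proof}
Fix seven of the sweeping discs of $P_2$ and call them $f,f',g_1,\dots,g_5$. To the pair $Q_k=\{a,a'\}$ we assign four stages, with two meetings each.
\begin{itemize}
\item In $S_{4k-3}$, during sweep $3k-2$, disc $a$ meets $f$ and disc $a'$ meets $f'$.
\item In $S_{4k-2}$, during sweep $3k-1$, discs $a$ and $a'$ meet two different discs $g_i$.
\item In $S_{4k-1}$, later in the same sweep, they meet two other discs $g_i$.
\item In $S_{4k}$, during sweep $3k$, disc $a$ meets $f$ and disc $a'$ meets $f'$.
\end{itemize}
For any such choice of the discs $g_i$ this is a driven relay. Indeed, $R_{4k-3}=R_{4k-2}=R_{4k-1}=Q_k$ and, for $k<L$, $R_{4k}=\{f,f'\}$.

We choose the discs $g_i$ by induction. Assume that we have the first $4(k-1)$ stages and a motion with the first $k-1$ required crossings, all of them earlier than $S_{4(k-1)}$. Consider the five points $(\tau_i,x^1_{g_i}(\tau_i))$ in the space-time plane, where $\tau_i$ is the passage of $g_i$ in sweep $3k-1$. The discs $g_i$ do not take part in $S_{4(k-1)}$. By Lemma \ref{aim} (iii), the map taking a motion to the five heights is onto. The earlier crossings persist under small perturbations, so we may assume that no three of the five points are collinear. When $k=1$, we simply choose the functions $\ell_p$ so that this holds and the two defects of $S_1$ vanish.

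By an observation of E.~Klein (see \cite{ES}), among any five points in the plane with no three collinear, some four are the vertices of a convex quadrilateral. Let $\theta_k$ be the time at which its diagonals intersect. The times $\tau_i$ are distinct, so each diagonal has one endpoint strictly before $\theta_k$ and one strictly after it. Let the endpoints of one diagonal give the meetings of $a$ in $S_{4k-2}$ and $S_{4k-1}$, and let the endpoints of the other give those of $a'$.

Add the four new stages and apply Lemma \ref{aim} (i), with $i=\max(1,4k-4)$, to make all new defects vanish. This changes neither the earlier crossings nor the five points. So $a$ and $a'$ move along the two diagonals and cross transversally at time $\theta_k$.

After $L$ steps, a small perturbation makes the motion $\calT$-generic and preserves all crossings.
\end{proof}

\begin{proposition}\label{exists}
Assume \eqref{hbound}. For every list $\pi_1,\dots,\pi_N$ there is a skeleton in which the meetings between two marked discs occur at distinct times and are, in chronological order, $\pi_1,\dots,\pi_N$.
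\end{proposition}

\begin{proof}
Let $J=2+\lceil\log_2(18N)\rceil$. Then $3+144(J-1)\leq144\log_2N+892\leq h$. Let $P_1$ consist of the marked discs and three auxiliary discs $w,w',w''$. Put $144$ discs in each of $P_2,\dots,P_{J-1}$, and all remaining discs, at least $144$ in number, in $P_J$.

Between $\pi_i$ and $\pi_{i+1}$, insert two pairs $\{a,w\},\{w,b\}$, where $a\in\pi_i$, $b\in\pi_{i+1}$ and $a\neq b$. In the resulting sequence of $3N-2$ pairs, consecutive terms have exactly one common disc. Next insert $\{w',w''\}$ between every two consecutive terms. This gives a sequence $Q_1,\dots,Q_L$, with $L=6N-5$, whose consecutive terms are disjoint.

We construct the motions in the order $x^J,x^{J-1},\dots,x^0$. Let $\Sigma_J$ have no meetings, and let $x^J_b$, $b\in P_J$, be affine functions with distinct non-zero slopes and distinct zeros. Then $P_J$ has one sweep and (G2) holds. Once $x^{j+1}$ is defined, let $\calT_j$ be the set of all zeros of the functions $x^{j+1}_b$ and $\Delta^{j+1}_{bb'}$, for distinct $b,b'\in P_{j+1}$. This set is finite by (G2). We will choose $x^j$ to be $\calT_j$-generic.

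For $j=J-1,\dots,2$, we use Lemma \ref{double}. The family $P_2$ then has $2^{J-2}\geq18N\geq3L$ sweeps. For $j=1$, we use Lemma \ref{cross}. Finally, in $\Sigma_0$ we let the pair $Q_k$ meet at time $\theta_k$, for every odd $k$. Consecutive meetings have exactly one common disc, so $\Sigma_0$ is a relay with one meeting in each stage. Let $x^0$ be any of its $\calT_0$-generic motions. The meetings between two marked discs are as required.

Condition (S1) follows from Lemma \ref{aim} (ii) and (G1). Condition (S2) holds within each $\Sigma_j$, because $\Sigma_0$ has no simultaneous meetings and the other relays are driven. A disc $b\in P_{j+1}$ has its meetings in $\Sigma_j$ at its passages if $j\geq1$, and at times $\theta_k$ with $b\in Q_k$ if $j=0$. None of these is a time of its meeting in $\Sigma_{j+1}$. This proves (S2).

It remains to check (S3). The statements about slopes follow from (G2), the definition of a passage and Lemma \ref{cross}. Every meeting time is a common zero by construction. Conversely, let $t$ be a common zero for a pair $\{a,b\}$ of level $j$, with $b\in P_{j+1}$. Then $t\in\calT_j$. We must have $a\in P_j\cup P_{j+1}$, since otherwise $\Delta^j_{ab}(t)=-x^j_b(t)\neq0$ by (G3). By (G3) again, $a$ and $b$ are together in $\Sigma_j$ at time $t$. If $j=0$, this means that they meet. If $j\geq1$, all meetings of $\Sigma_j$ at time $t$ involve the same disc of $P_{j+1}$. This disc has to be $b$, so again $a$ meets $b$.
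\end{proof}

\subsection{Rescaling of the system of discs}

\begin{proposition}\label{real}
For every skeleton and any radii, there is an evolution of the discs whose contacts correspond bijectively to the meetings of the skeleton. Each contact is an elastic collision of the two discs of the corresponding meeting, and its time can be made arbitrarily close to the time of that meeting. The assumptions of Remark \ref{open} are satisfied.
\end{proposition}

\begin{proof}
We will construct such an evolution for the radii $\eps r_a$, for all small $\eps>0$. Dilation by $1/\eps$ then restores the given radii. Let $e_j=(1,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. Let $s_j=\eps^{-j(j+1)/2}$ for $j\geq0$, so that
\begin{align}\label{scales}
s_0=1,\qquad\frac{s_j}{s_{j+1}}=\eps^{j+1},\qquad\frac{s_j^2}{s_{j+1}}=\eps s_{j-1}\quad(j\geq1\text{ in the last formula}).
\end{align}
The center of a disc $a\in P_i$ will be approximately $s_ix^i_ae_i+s_{i-1}x^{i-1}_ae_{i-1}$. In this proof, the meeting times of the skeleton are denoted $t^*_c$.

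\step{1} We order the meetings of each disc. Meetings with different times are ordered chronologically. By (S2), a tie can occur only when a disc $b\in P_{j+1}$, $j\geq1$, meets two discs $a,a'\in P_j$ at the same time $t^*$. The pair $\{a,a'\}$ has level $j-1$, it has no meeting at time $t^*$, and $\Delta^j_{aa'}(t^*)=0$. Hence $x^{j-1}_a(t^*)\neq x^{j-1}_{a'}(t^*)$ by (S3). We put the meeting with $a$ first if
\begin{align}\label{tie}
\frac{x^{j-1}_{a'}(t^*)-x^{j-1}_a(t^*)}{Dx^{j+1}_b(t^*)}>0.
\end{align}

\step{2} We write down the equations. The unknowns are the coefficients of the affine functions $\ell^j_a$ of all systems $\Sigma_j$, and three numbers $t_c,\lambda_c,\mu_c$ for each meeting $c$. Let $\omega$ be the vector of all unknowns. For a meeting $c$ of $\Sigma_j$, let
\begin{align}\label{impulse}
I_c=s_j\lambda_ce_j+\frac{s_j^2}{s_{j+1}}\mu_ce_{j+1}.
\end{align}
For $a\in P_i$ and $k\geq0$, define the $k$-th flight of $a$ as the affine function
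\begin{align}\label{flight}
s_i\ell^i_a(t)e_i+s_{i-1}\ell^{i-1}_a(t)e_{i-1}+\frac1{M_a}\sum_c\sigma_{ac}I_c\,(t-t_c),
\end{align}
where the sum runs over the first $k$ meetings of $a$, in the order of Step 1. By \eqref{scales}, the vectors $I_c$ in this sum have the form
\[
s_i\lambda_ce_i+s_{i-1}\eps\mu_ce_{i-1}\qquad\text{or}\qquad s_i\eps^{2i}\mu_ce_i+s_{i-1}\lambda_ce_{i-1},
\]
according to whether $c$ belongs to $\Sigma_i$ or $\Sigma_{i-1}$. It follows that, for a pair $\{a,b\}$ of level $j$, the difference between a flight of $a$ and a flight of $b$ can be written as
\begin{align}\label{Y}
s_{j+1}Y^{j+1}(t)e_{j+1}+s_jY^j(t)e_j,
\end{align}
where the coefficients of the affine functions $Y^{j+1}$ and $Y^j$ are polynomials in $(\eps,\omega)$. At $\eps=0$, the numbers $\mu_c$ and all terms of smaller scales disappear. What remains of $Y^i$, $i=j,j+1$, is the corresponding affine piece of $x^i_a-x^i_b$, computed from the variables $\ell,\lambda,t$ of $\Sigma_i$.

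Let $c$ be a meeting of $\Sigma_j$, with $a=p_c$ and $b=q_c$. We use subscripts $-$ and $+$ in \eqref{Y} for the flights immediately before and after $c$. Let $u_c$ be the unit vector in the direction of $\lambda_ce_j+\eps^{j+1}\mu_ce_{j+1}$. The collision law \eqref{law} takes the form
\begin{align}
Y^{j+1}_-(t_c)&=\eps s_{j+1}^{-1}(r_a+r_b)\,u_c\cdot e_{j+1},\label{E1}\\
Y^j_-(t_c)&=\eps s_j^{-1}(r_a+r_b)\,u_c\cdot e_j,\label{E2}\\
0&=\lambda_cD\big(Y^j_-+Y^j_+\big)+\mu_cD\big(Y^{j+1}_-+Y^{j+1}_+\big).\label{E3}
\end{align}
As long as all $\lambda_c\neq0$, these equations extend smoothly across $\eps=0$. The right hand sides of \eqref{E1} and \eqref{E2} vanish there.

\step{3} We solve the equations. At $\eps=0$, the data of the skeleton satisfy \eqref{E1} and \eqref{E2}. The coefficient of $\mu_c$ in \eqref{E3} is then $2D\Delta^{j+1}_{ab}(t^*_c)\neq0$, so \eqref{E3} determines $\mu_c$. This gives a solution $\omega^*$.

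We claim that the derivative of the system with respect to $\omega$, at $(0,\omega^*)$, is onto. To solve the linearized equations with arbitrary right hand sides, we proceed in the order $j=J-1,\dots,0$.
\begin{itemize}
\item Equation \eqref{E1} involves only $t_c$ and the variables $\ell,\lambda,t$ of $\Sigma_{j+1}$. Its derivative in $t_c$ is non-zero by (S3). We use it to fix the variation of $t_c$.
\item Equations \eqref{E2} involve only the variables $\ell,\lambda,t$ of $\Sigma_j$. Their derivative in $(\ell,\lambda)$ is the defect map of $\Sigma_j$, which is onto by (S1). We use them to fix the variations of $(\ell,\lambda)$.
\end{itemize}
At the end, we solve each equation \eqref{E3} for the variation of $\mu_c$, which appears in no other equation. This proves the claim. By the implicit function theorem, the system has solutions $\omega(\eps)$ for all small $\eps>0$, with $\omega(\eps)\to\omega^*$ as $\eps\to0$.

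\step{4} We check that, for small $\eps$, the times $t_c$ of the meetings of each disc are strictly increasing in the order of Step 1. Only ties require an argument. Let $c,c'$ be consecutive tied meetings of $b$, with $a$ and $a'$, as in Step 1.

The flight of $b$ between $c$ and $c'$ has velocity $s_{j+1}(Dx^{j+1}_b(t^*)+o(1))$ in the direction $e_{j+1}=e_{j-1}$. By \eqref{E1}, its coordinate in this direction at time $t_c$ is within $O(\eps)$ of the coordinate of $a$. So it equals $s_{j-1}(x^{j-1}_a(t^*)+o(1))$. The same holds at time $t_{c'}$, with $a'$ in place of $a$. Therefore
\[
t_{c'}-t_c=\frac{s_{j-1}}{s_{j+1}}\left(\frac{x^{j-1}_{a'}(t^*)-x^{j-1}_a(t^*)}{Dx^{j+1}_b(t^*)}+o(1)\right),
\]
which is positive by \eqref{tie}. We also see that there is $\kappa>0$, independent of $\eps$, such that
\begin{align}\label{apart}
|t_{c'}-t_c|\geq\kappa/s_{j+1}
\end{align}
whenever $c$ belongs to $\Sigma_j$ and $c'\neq c$ has a disc in common with $c$.

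Hence the flights of each disc $a$ fit together into a continuous path $z_a$. It is given by \eqref{flight}, with the sum taken over all meetings and with $(t-t_c)^+$ in place of $t-t_c$. At every time $t_c$, the law \eqref{law} holds for the radii $\eps r_a$.

\step{5} We show that there are no other contacts and no overlaps. Fix a pair $\{a,b\}$ of level $j$ and write $z_a-z_b$ in the form \eqref{Y}, now with piecewise affine $Y^{j+1}$ and $Y^j$. Since $\omega(\eps)\to\omega^*$, we have, uniformly in $t$,
\begin{align}\label{conv}
|Y^i(t)-\Delta^i_{ab}(t)|\leq o(1)(1+|t|),\qquad i=j,j+1.
\end{align}
Around the time $t_c^*$ of each meeting of $a$ with $b$, fix an open interval $U_c$ whose closure contains no time of a meeting of $a$ or $b$ in $\Sigma_{j+1}$. By (S3), the function $|\Delta^{j+1}_{ab}|+|\Delta^j_{ab}|$ is bounded below by a positive multiple of $1+|t|$ outside these intervals.

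Suppose that $|z_a(t)-z_b(t)|\leq\eps(r_a+r_b)$. Then
\begin{align}\label{small}
|Y^{j+1}(t)|\leq\eps(r_a+r_b)/s_{j+1},\qquad|Y^j(t)|\leq\eps(r_a+r_b).
\end{align}
For small $\eps$, \eqref{conv} forces $t\in U_c$ for some $c$. On $U_c$, the slope of $Y^{j+1}$ converges uniformly to $D\Delta^{j+1}_{ab}(t^*_c)\neq0$. Since \eqref{small} holds at both $t$ and $t_c$, we get $|t-t_c|=O(\eps/s_{j+1})$. By \eqref{apart}, neither disc changes its velocity strictly between $t$ and $t_c$. Now \eqref{approach} shows that $t=t_c$.

Finally, \eqref{apart} shows that no disc has two contacts at the same time. By \eqref{conv} and (S3), all relative velocities are non-zero near $\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{real} to the skeleton of Proposition \ref{exists}. If the collision times are close enough to the meeting times, the resulting evolution realizes the list. We place the plane in $\R^d$ and use Remark \ref{open}.
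\end{proof}

\section{Small families of auxiliary balls}\label{few}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that the radii are equal to $1$. Call a compact time interval a \emph{round} if every pair of marked balls collides during it. Let $W(h)$ be the supremum of the number of disjoint rounds, over all evolutions of $m$ marked and at most $h$ auxiliary balls on compact time intervals. We will derive a recursive bound for $W(h)$.

\step{1} Consider such an evolution, with $n\leq m+h$ balls and at least one collision. Let $\bz(t)\in\R^{dn}$ be the vector of centers and let $\bv=D\bz$. By a change of the inertial frame and an affine change of time, we may assume that the center of mass rests at the origin, $|\bv|=1$, and $|\bz|$ attains its minimum $\rho>0$ at time $0$. All relative speeds are then at most $2$. We discuss positive times. Negative times are treated by time reversal.

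The function $\bz\cdot\bv$ has slope $1$ between collisions, and it jumps upwards at collisions, by \eqref{law}. It is non-negative just after time $0$, so
\begin{align}\label{grow}
|\bz(t)|^2\geq\rho^2+t^2.
\end{align}
The function $|\bz-t\bv|^2=|\bz|^2-2t\,\bz\cdot\bv+t^2$ is constant between collisions and jumps downwards, so it is at most $\rho^2$. Hence $|D(\bz(t)/t)|\leq\rho/t^2$, and
\begin{align}\label{shape}
\left|\frac{\bz(t)}t-\frac{\bz(s)}s\right|\leq\frac\rho s,\qquad0<s\leq t.
\end{align}

\step{2} Let $\beta=1/(4\sqrt d)$. We claim that at any time $s$ the balls can be split into two groups, the smaller one having $k\geq1$ elements, so that centers in different groups are at distance at least
\begin{align}\label{gap}
g=\beta|\bz(s)|/k^2.
\end{align}
Choose a coordinate axis on which the coordinates $\xi_1\leq\dots\leq\xi_n$ of the centers satisfy $\sum_i\xi_i^2\geq|\bz(s)|^2/d$. Let
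\[
\gamma=\max_{1\leq i<n}\ \min(i,n-i)^2\,(\xi_{i+1}-\xi_i).
\]
Since $\sum_{l\geq i}l^{-2}\leq2/i$, we have $|\xi_i-\xi_{\lceil n/2\rceil}|\leq2\gamma/\min(i,n+1-i)$. The numbers $\xi_i$ have mean zero, so
\[
\sum_i\xi_i^2\leq\sum_i(\xi_i-\xi_{\lceil n/2\rceil})^2\leq8\gamma^2\sum_{l\geq1}l^{-2}\leq16\gamma^2.
\]
Thus $\gamma\geq\beta|\bz(s)|$. We split the balls at an index where the maximum is attained.

\step{3} Let $T=5n^2/\beta$. If $s\geq T$, then $g\geq5$ by \eqref{grow} and \eqref{gap}. On $[s,s+g/4]$, centers in different groups stay at distance at least $g/2>2$, so the groups do not interact. If in addition $g\geq4\rho$, the groups never interact after time $s$. Indeed, by \eqref{shape}, the distances at time $t\geq s$ are at least $(t/s)(g-2\rho)\geq g/2$.

Starting from $s=T$, we divide the remaining time into consecutive intervals. If $g<4\rho$, the next interval is $[s,s+g/4]$, cut off at the end of the evolution if necessary. Otherwise it extends to the end of the evolution. We say that the interval has type $k$, where $k$ is as in Step 2.

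An interval of type $k$ with $g<4\rho$ begins at a time $s\leq|\bz(s)|<4\rho k^2/\beta$. Unless it is the last one, its length is $g/4\geq\beta\rho/(4k^2)$. So the number of intervals of type $k$ is at most
\[
16k^4/\beta^2+2\leq258\,dk^4.
\]
We divide the time before $-T$ in the same way.

\step{4} There are no $d+2$ equidistant points in $\R^d$. By compactness, there is $\delta=\delta(d)>0$ such that among any $d+2$ non-overlapping unit balls, some two have centers at distance at least $2+\delta$. Applying this at the beginning of a round, we see that every round has length at least $\delta/2$. So $[-T,T]$ contains at most $4T/\delta$ disjoint rounds.

Next consider an interval of type $k$. If both groups contain marked balls, the interval contains no round. Otherwise, the group containing the marked balls evolves on its own and has at most $h-k$ auxiliary balls. The interval then contains at most $W(h-k)$ disjoint rounds. Every round not yet counted contains a division point, and there are at most $516\,dn^5$ such points. Therefore, for some $C_1=C_1(d)$,
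\[
W(h)\leq C_1(m+h)^5+C_1\sum_{k=1}^hk^4W(h-k).
\]
Choose $A\geq32$ so that $C_1\sum_{k\geq1}k^4A^{-k}\leq1/2$. Since $(m+h)^5\leq m^532^h$, induction on $h$ gives $W(h)\leq2C_1m^5A^h$.

An evolution realizing the periodic list has $\lfloor N/\binom m2\rfloor$ disjoint rounds. Hence $N\leq m^2(W(h)+1)$, and the theorem follows.
\end{proof}

\section{Appendix}\label{app}

Here we prove the two lemmas on relays from Section \ref{line}.

\begin{proof}[Proof of Lemma \ref{aim}]
By (R1), if $p$ takes part in a meeting $c\in S_i$, then
\begin{align}\label{same}
x_p(t_c)=y^{i-1}_p(t_c)=y^i_p(t_c).
\end{align}
So the defects in $S_i$ do not depend on the impulses of $S_i$ or of later stages.

By (R2), the runners of $R_i$ give a bijection between the meetings of $S_i$ and those of $S_{i+1}$. Let $c\in S_i$ and $c'\in S_{i+1}$ be the meetings of a runner $p$. The target of $p$ does not take part in $S_i$. Hence $\lambda_c$ is the only impulse of $S_i$ which enters the defect of $c'$. Its coefficient is $\pm(t_{c'}-t_c)/M_p\neq0$. So the impulses of $S_i$ can be chosen to give any defects in $S_{i+1}$, and (i) follows by induction.

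The defects in $S_1$ can be prescribed by the choice of $\ell_p$ for $p\in R_1$. Together with (i), this gives (ii).

For (iii), set $y^i=y$. Choose the impulses of $S_{i+1},S_{i+2},\dots$ in turn, as above, so that the defects in $S_{i+2},S_{i+3},\dots$ vanish. Then proceed backwards. By \eqref{flights}, the impulses of $S_i$ determine $y^{i-1}$ from $y^i$. The same argument, with sources in place of targets, lets us choose them so that the defects in $S_{i-1}$ vanish. We continue until we reach $y^0=\ell$. By \eqref{same}, the result is a motion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}]
Enlarge $\calT$ so that it contains a point of each component of the complement of the set of meeting times. Then (G3) implies that none of the functions in (G2) vanishes on an interval, so each has finitely many zeros. All other requirements say that finitely many linear functionals of the motion are non-zero. It suffices to show that none of these functionals vanishes identically.

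\step{1} If all paths are equal to $1$, we have a motion with $x_p(t)\neq0$. Next let $t_p$ be the time at which $p$ takes part in $S_1$, or any time if it does not take part. For any numbers $\alpha_p$, the functions $y_p(t)=\alpha_p(t-t_p)$ satisfy the assumption of Lemma \ref{aim} (iii) with $i=0$. So the slopes near $-\infty$ are arbitrary. The same argument applies near $+\infty$.

\step{2} We claim that, for each $1\leq i\leq\nu$, there is a motion with the following properties: all impulses of $S_i$ are non-zero, and every point $p$ taking part in $S_i$ has $y^{i-1}_p\equiv0$ and $Dy^i_p\neq0$. This will take care of (G1).

Let $i<\nu$. For each target $w$ of a runner of $R_i$, choose an affine function $y_w$ equal to $1$ at the time of its meetings in $S_{i+1}$, and equal to $0$ at the time of its meetings in $S_{i-1}$, if it has any. Let $y_p\equiv0$ for all other points. The targets do not take part in $S_i$, so Lemma \ref{aim} (iii) gives a motion with $y^{i-1}=y$. In this motion, each runner of $R_i$ has to go from $0$ to $1$. Its slope therefore increases in $S_i$, and the slope of each source decreases, as required.

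For $i=\nu$, take the zero motion and change the impulses of $S_\nu$ so that they increase the slopes of all points of $R_{\nu-1}$. These impulses do not affect any defect.

\step{3} Let $p\neq q$ be points which are not together at time $t$. We need a motion with $x_p(t)\neq x_q(t)$. If both take part in some stage, one strictly before $t$ and the other strictly after $t$, we use the motion from Step 2. Otherwise there is $i$ such that $x_p(t)=y^i_p(t)$ and $x_q(t)=y^i_q(t)$ for all motions. It is then enough to find functions $y$ as in Lemma \ref{aim} (iii) with $y_p(t)\neq y_q(t)$.

If $i=0$ or $i=\nu$, only one stage imposes conditions. If $p$ takes part in this stage at time $t$, let $y\equiv1$ for $p$ and all points together with $p$ at time $t$, and $y\equiv0$ for the rest. If not, let $y_p$ equal $1$ at time $t$ and vanish at the time of the meetings of $p$ in this stage, if there are any, and let all other functions be zero.

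Finally, let $1\leq i<\nu$. The functions $y_u$ with $u\notin R_i$ are free. Suppose that a runner $a$ meets its source $u$ at time $\tau$ and its target $w$ at time $\tau'$. Then
\[
y_a(t)=\frac{\tau'-t}{\tau'-\tau}\,y_u(\tau)+\frac{t-\tau}{\tau'-\tau}\,y_w(\tau').
\]
No source is a target, since it would then belong to $R_i$. So $y_a(t)$ depends on exactly two of the free functions if $t\notin\{\tau,\tau'\}$. If $t\in\{\tau,\tau'\}$, it depends on exactly one, that of the point which $a$ meets at time $t$.

Suppose that $y_p(t)=y_q(t)$ for all choices of the free functions. Then both sides depend on the same free functions. By (R3), there is only one such function, say $y_u$. Each of $p$ and $q$ either equals $u$ or meets $u$ at time $t$. So $p$ and $q$ are together at time $t$, a contradiction.
\end{proof}

\end{document}
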